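# Removing the idler from the stable white light cavity: exact stability criterion and sensitivity with a pair of oscillators

Claude

*Autonomous unpublished manuscript*

## Abstract

An optomechanical filter in the signal-recycling cavity can lift the trade-off between peak sensitivity and bandwidth of an interferometer while keeping it stable. Beyond the resolved-sideband approximation, however, an idler sideband adds noise and an optical spring, and stability has been checked only numerically. We show that two identical oscillators, pumped 90° out of phase, cancel the idler and the spring exactly, at any sideband resolution. Keeping the cavity delays and all counter-rotating terms, we derive a necessary and sufficient stability condition and the exact integrated sensitivity. Without loss, the gain over the Mizuno limit is essentially $1/(1-p)$, where $p$ is the pump power in units of its threshold. It therefore exceeds, by an arbitrary factor, the best value of about 18 reported for a stable phase-insensitive filter with the same optics. With the optical losses of that study and ground-state oscillators, the gain is about 38 instead of 12. We also give a condition under which radiation pressure on free test masses creates no growing mode, and bound the performance of any other filter in the same position.

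## I. Introduction

Shot noise limits laser interferometer gravitational-wave (GW) detectors over much of their band. For a passive detector with vacuum input, the area under the inverse noise spectrum is fixed by the stored optical energy. This is the Mizuno limit [1], a consequence of the quantum Cramér–Rao bound [2]. We write $\Lambda$ for the factor by which a scheme enlarges that area.

Miao *et al.* [3] proposed to beat the limit with an unstable optomechanical filter, and Bentley *et al.* [4] moved the filter into the signal-recycling cavity (SRC). Li *et al.* [5] found a stable, PT-symmetric regime of this layout, the stable white light cavity (sWLC). In their three-mode Hamiltonian, $\Lambda$ diverges at threshold.

A subsequent study [6] dropped the single-mode and resolved-sideband approximations. Nyquist plots and a simulation showed that one realistic parameter set remains stable if the optical spring is compensated. They also showed that an idler sideband degrades the low-frequency sensitivity. Back-action on the test masses was left open.

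The idler and the spring persist in the later detuned [7] and tabletop [8] designs. The known remedies are a higher mechanical frequency [9] or an optical mode in place of the oscillator [10]. Dmitriev *et al.* [11] optimised over abstract phase-insensitive filters for the optics of Ref. [6]. They found $\Lambda\approx7$ for their model of the PT-symmetric filter and $\Lambda\approx18$ (12.5 dB) for their best stable filter. The optimum of their class, $\Lambda\approx200$, is unstable. Phase-sensitive internal squeezing is a separate route, recently shown [12] to saturate the dissipation bound of Ref. [13]. We stay with phase-insensitive filters and do not improve on that bound.

This leaves the question whether a filter made of real mechanical oscillators can keep the unlimited gain of the ideal Hamiltonian and be provably stable. We show that it can.

The cancellation we use is an optomechanical version of Hartley's single-sideband modulator [14]. Pairs of oscillators have been used before to evade back-action [15]. The stability proof uses positive-real functions [16], and the threshold resembles the known condition for a negative inductor in a non-Foster circuit [17]. To our knowledge, the filter and the exact results for it are new.

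Section II introduces the filter. Section III solves the dynamics and gives the noise, the stability criterion and the integrated sensitivity. Section IV treats back-action and imperfections, and Section V compares the filter with other choices. All numbers come from closed-form expressions; no simulation is used.

## II. From one oscillator to a quadrature pair

The idealised sWLC couples the arm mode $\hat a$, the SRC mode $\hat b$ and a mechanical mode $\hat c$ through

$$
\hat H=i\hbar\omega_s(\hat a\hat b^\dagger-\hat a^\dagger\hat b)+i\hbar G(\hat b^\dagger\hat c^\dagger-\hat b\hat c),
\tag{1}
$$

and $\hat b$ is read out at rate $\gamma$. This model is stable for $G\le\omega_s$ and has $\Lambda=(1-G^2/\omega_s^2)^{-1}$ [5].

A real mirror couples through $\hat x\propto\hat c+\hat c^\dagger$. With the carrier at $\omega_0$ and the pump at $\omega_0+\Delta$, it mixes the sideband at $\Omega$ with the conjugate of an idler at $2\Delta-\Omega$.

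Consider instead two identical mirrors whose pumps differ in phase by 90°. The light is then driven by $\hat x_1+i\hat x_2\propto\hat c_+^\dagger+\hat c_-$, where $\hat c_\pm$ are the circular modes of the pair. The interaction conserves $n_{\rm photon}+n_--n_+$, which forbids mixing with the idler. We call this filter the *quadrature pair*.

The pump phases can be set independently by placing each mirror in a balanced two-beam interferometer, with the two beams reflecting from opposite faces. The signal and the pump use separate ports, and a displacement $x$ transfers an amplitude $2i(\omega_0/c)Ax$ from the pump $A$ to the signal. Such dark-fringe couplers are familiar in optomechanics [18].

For the full analysis we propagate the differential-mode fields as in Refs. [6,19], with time dependence $e^{-i\Omega t}$. The input test mass (ITM) has amplitude reflectivity $r$ and power transmissivity $T=1-r^2$. The signal-recycling mirror (SRM) has $r_s$ and $T_s=1-r_s^2$. The round-trip times are $\tau_a$ in the arm, $\tau_1\le\tau_a$ between ITM and filter, and $\tau_2$ between filter and SRM.

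At the filter, $u_1$ and $u_2$ are the incoming and outgoing waves travelling towards the arm, and $d_1$ and $d_2$ are those travelling back. Dropping hats,

$$
\begin{aligned}
a_1&=\sqrt T\,b_3+ra_2, & a_2&=e^{i\Omega\tau_a}a_1+\xi,\\
b_3&=e^{i\Omega\tau_1/2}u_2, & d_1&=e^{i\Omega\tau_1/2}(rb_3-\sqrt T\,a_2),\\
u_1&=\sqrt{T_s}\,e^{i\Omega\tau_2/2}b_{\rm in}+r_se^{i\Omega\tau_2}d_2, & b_{\rm out}&=r_sb_{\rm in}-\sqrt{T_s}\,e^{i\Omega\tau_2/2}d_2 .
\end{aligned}
\tag{2}
$$

The signal is $\xi=i\beta_0Lh$, where $L$ is the arm length and $\hbar\beta_0^2=2\omega_0P_{\rm arm}/c^2$. The sign of the returning wave is chosen so that each pump has the same amplitude in both directions.

The filter adds the same field $j$ to both waves and is driven by the total field $V$:

$$
\begin{gathered}
u_2=u_1+j,\qquad d_2=d_1+j,\qquad V=u_1+d_1+j,\\
j(t)=ie^{-i\Delta t}\sum_l\beta_lx_l(t)-\tfrac i2BV(t),\\
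m(\ddot x_l+\omega_m^2x_l)=\hbar\left(\beta_l^*e^{i\Delta t}V+{\rm h.c.}\right).
\end{gathered}
\tag{3}
$$

Here $\beta_l=2(\omega_0/c)A_l$, and $\hbar\omega_0|A_l|^2$ is the pump power per pass on mirror $l$. The field scattered by a mirror is in quadrature with its own pump, so it drops out of the force on that mirror.

The real constant $B$ describes a weak static reflector. To first order it is a microscopic detuning of the SRC. We place all filter elements at one plane, so the travel time between them is the only delay neglected.

The pumps enter through two numbers,

$$
\kappa=\frac{\hbar\sum_l|\beta_l|^2}{m\omega_m}=\frac{4\omega_0P_b}{m\omega_mc^2},\qquad
\zeta=\frac{\sum_l\beta_l^2}{\sum_l|\beta_l|^2},
\tag{4}
$$

where $P_b$ is the total pump power. The single oscillator of Ref. [6] has $|\zeta|=1$. The quadrature pair has $\beta_2=i\beta_1$ and hence $\zeta=0$.

**Table I.** Nominal values, from Ref. [6] except for $\mu$.

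| Parameter | Value |
|---|---|
| Arm length and power | 4 km, 800 kW |
| SRC length (filter at its centre) | 40 m |
| $T$, $T_s$ | 0.005, 0.02 |
| Wavelength | 1064 nm |
| $m$, $\omega_m/2\pi$ | 10 mg, 100 kHz |
| Reduced test mass $\mu$ | 10 kg |

## III. Frequency-domain analysis

In this section the optics are lossless and the test masses do not respond to the light. We write $\mathbb H$ for the closed upper half-plane and $\bar f(\Omega)=[f(-\Omega^*)]^*$.

### A. Formalism

Seen from the filter, the arm side and the SRM side have reflectivities

$$
\rho_a=e^{i\Omega\tau_1}\frac{r-e^{i\Omega\tau_a}}{1-re^{i\Omega\tau_a}},\qquad \rho_s=r_se^{i\Omega\tau_2}.
\tag{5}
$$

Define the admittances $Y_{a,s}=(1-\rho_{a,s})/(1+\rho_{a,s})$. With $\tau_\pm=(\tau_a\pm\tau_1)/2$,

$$
Y_a=\frac{iv}{w},\qquad v=\cos\Omega\tau_+-r\cos\Omega\tau_-,\qquad w=\sin\Omega\tau_++r\sin\Omega\tau_- .
\tag{6}
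$$

On $\mathbb H$ we have $|\rho_a|\le1$ and $|\rho_s|\le r_s$. Also $v-iw=e^{-i\Omega\tau_+}(1-re^{i\Omega\tau_a})$. Therefore, on $\mathbb H$,

$$
{\rm Re}\,Y_a\ge0,\qquad {\rm Re}\,Y_s\ge g_0\equiv\frac{1-r_s}{1+r_s},\qquad |v-iw|\ge1-r .
\tag{7}
$$

We say that a pole of the form $i\kappa_n/(\Omega-\Omega_n)$ has *strength* $\kappa_n$. The poles of $Y_a$ are the zeros of $w$. They are real and simple, with positive strength. The one at $\Omega=0$ has strength

$$
\kappa_*=\frac{1-r}{\tau_++r\tau_-}.
\tag{8}
$$

Now solve Eq. (2) for $u_2$ and $d_2$ in terms of $V$, and use $u_2+d_2=V+j$. This gives

$$
\begin{gathered}
(Y_a+Y_s)V=2j+2J,\qquad J=\theta\,b_{\rm in}-\frac{i\sqrt T\,e^{-i\Omega\tau_a/2}}{2w}\,\xi,\\
b_{\rm out}=\frac{\theta}{\theta^*}\,b_{\rm in}-\theta V,\qquad \theta=\frac{\sqrt{T_s}\,e^{i\Omega\tau_2/2}}{1+\rho_s}.
\end{gathered}
\tag{9}
$$

For real $\Omega$ we have $|\theta|^2={\rm Re}\,Y_s\equiv g$.

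Let a prime denote the conjugate idler quantity, so that $V'(\Omega)=[V(2\Delta-\Omega)]^\dagger$. Solving the oscillator equations at frequency $\Omega-\Delta$ gives

$$
2j=-iBV-Y_m(V+\zeta V'),\qquad Y_m=\frac{-2i\kappa\omega_m}{\omega_m^2-(\Omega-\Delta)^2}.
\tag{10}
$$

Put $Y_0=Y_a+Y_s+iB$ and $Y_0'(\Omega)=\bar Y_0(\Omega-2\Delta)$. Since $Y_m'=-Y_m$, Eqs. (9) and (10) close without truncation:

$$
\begin{pmatrix}Y_0+Y_m&\zeta Y_m\\-\zeta^*Y_m&Y_0'-Y_m\end{pmatrix}
\begin{pmatrix}V\\V'\end{pmatrix}=2\begin{pmatrix}J\\J'\end{pmatrix}.
\tag{11}
$$

Eliminating $V'$ gives $YV=2(J+J_f)$, where

$$
Y=Y_0+Y_f,\qquad Y_f=Y_m+\frac{|\zeta|^2Y_m^2}{Y_0'-Y_m},\qquad J_f=-\frac{\zeta Y_mJ'}{Y_0'-Y_m}.
\tag{12}
$$

The second term of $Y_f$ contains the optical spring and the idler damping, and $J_f$ is the idler noise. **For the quadrature pair both vanish identically.**

Unless stated otherwise we now take $\zeta=0$, $\Delta=\omega_m$ and $B=\kappa/(2\omega_m)$. Then

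$$
Y=\frac{iv}{w}+Y_s-\frac{i\kappa}{\Omega}+\frac{i\kappa}{\Omega-2\omega_m}+\frac{i\kappa}{2\omega_m},\qquad p\equiv\frac{\kappa}{\kappa_*}.
\tag{13}
$$

The pump detuning equals the bare mechanical frequency at every power. The choice of $B$ cancels the counter-rotating term at $\Omega=0$, and leaves the sideband asymmetry

$$
Y-\bar Y=\frac{i\kappa\,\Omega^2}{\omega_m(\Omega^2-4\omega_m^2)}.
\tag{14}
$$

### B. Noise spectral density

For any filter, Eqs. (9) and (12) give

$$
b_{\rm out}=\frac{\theta}{\theta^*}\left(1-\frac{2g}{Y}\right)b_{\rm in}-\frac{2\theta}{Y}J_f+H\xi,\qquad
H=\frac{i\sqrt T\,\theta\,e^{-i\Omega\tau_a/2}}{wY}.
\tag{15}
$$

The sideband power gain is

$$
\mathcal G=|H|^2=\frac{Tg}{|wY|^2},
\tag{16}
$$

and we write $\mathcal G_0$ for its value with $Y_f=0$.

For the pair, $J_f=0$ and ${\rm Re}\,Y=g$ on the real axis, so $|1-2g/Y|=1$. The output noise is exactly vacuum. The phase quadrature responds through $(H+\bar H)/2$, with $\bar H=HY/\bar Y$. The single-sided shot noise is therefore

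$$
S_{hh}=\frac{\hbar c^2}{4\omega_0P_{\rm arm}L^2}\,\frac1{\mathcal G}\left|1+\frac{Y-\bar Y}{2\bar Y}\right|^{-2}.
\tag{17}
$$

By Eq. (14) and $|\bar Y|\ge g_0$, the last factor differs from one by less than $10^{-4}$ below 10 kHz, for Table I and $p\le1$. So $\mathcal G$ measures the sensitivity of an ordinary homodyne readout.

At zero frequency $wY=i(1-r)(1-p)$, which gives

$$
\mathcal G(0)=\frac{\mathcal G_0(0)}{(1-p)^2}.
\tag{18}
$$

In the single-mode limit, with $\tau=\tau_1+\tau_2$,

$$
Y\approx\frac\tau2\left[\gamma-i\Omega+\frac{i(\omega_s^2-G^2)}{\Omega}\right],\qquad
(\gamma,\ \omega_s^2,\ G^2)=\frac2\tau\,(g_0,\ \kappa_*,\ \kappa).
\tag{19}
$$

This reproduces the spectrum of Eq. (1) and identifies $p$ with $G^2/\omega_s^2$.

### C. Stability analysis

As in Refs. [5,6], we call the system *stable* if its input-output relation has no pole in $\mathbb H$, that is, if $Y$ has no zero there. Internal modes are discussed below.

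We call a filter *noiseless* if $Y_f$ is rational, vanishes at infinity and is imaginary on the real axis. The pair is noiseless for every $\Delta$.

**Stability criterion.** *For any $B$, a noiseless filter gives a stable system if and only if:*

*(i) all poles of $Y_f$ are real and simple; and*

*(ii) every pole of negative strength $-\kappa_n$ lies at a pole of $Y_a$ whose strength is at least $\kappa_n$.*

*In particular, the pair with $\Delta=\omega_m$ is stable if and only if $\kappa\le\kappa_*$, for all mirror reflectivities, cavity lengths and mechanical frequencies.*

*Sufficiency.* We use the Herglotz representation [20]. If $f$ is analytic with ${\rm Re}f\ge0$ for ${\rm Im}\,\Omega>0$, then

$$
{\rm Re}f(\Omega)=c_0\,{\rm Im}\,\Omega+\int\frac{{\rm Im}\,\Omega}{|\Omega-x|^2}\,d\nu(x),
\tag{20}
$$

with $c_0\ge0$ and $\nu$ a positive measure. A real pole of strength $\kappa_n$ is a point mass $\kappa_n$ of $\nu$.

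Apply this to $Y_a$. Under (i) and (ii), adding $Y_f$ either adds point masses or lowers existing ones without making them negative. Hence ${\rm Re}(Y_a+Y_f)\ge0$. By Eq. (7),

$$
{\rm Re}\,Y\ge g_0>0\quad\text{on }\mathbb H
\tag{21}
$$

wherever $Y$ is finite, so $Y$ has no zero.

*Necessity.* Suppose $Y$ has no zero in $\mathbb H$. At large $|\Omega|$ we have ${\rm Re}\,Y\ge g_0/2$, so $1/Y$ is bounded and analytic on $\mathbb H$. On the real axis, ${\rm Re}(1/Y)=g/|Y|^2\ge0$. Poisson's formula then gives ${\rm Re}(1/Y)>0$ in the open half-plane.

It follows that $Y$, and hence $Y_f$, has no pole there. Non-real poles of $Y_f$ come in conjugate pairs, so all its poles are real.

Near a real pole of $Y$, the inequality ${\rm Re}\,Y>0$ holds on a half-disc. This is possible only for a simple pole of positive strength. Since $Y_a$ has only simple poles, (i) and (ii) follow. ∎

For $\kappa>\kappa_*$ the zero of $Y$ cannot be real, because ${\rm Re}\,Y=g$ on the real axis. It is thus a growing mode. For Table I, $\kappa_*=93.9\,{\rm s^{-1}}$, which corresponds to $P_b=7.5$ kW.

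The internal modes of the pair are the zeros of the determinant of Eqs. (2) and (3). Up to a factor that does not vanish on $\mathbb H$, this is

$$
\mathcal D=\Omega\,(\Omega-2\omega_m)\,wY .
\tag{22}
$$

From now on we assume $w(2\omega_m)\ne0$, which holds for Table I.

For $p<1$, Eq. (21) shows that the only zero of $\mathcal D$ in $\mathbb H$ is a simple one at $\Omega=0$. This neutral mode has $V=0$ and does not reach the output. It is also present in Eq. (1) [5], and it decays under the conditions of Section IV B.

### D. Integrated sensitivity

The Mizuno area of $\mathcal G_0$ is $2\pi/\tau_a$ per free spectral range. We therefore define

$$
\Lambda=1+\frac{\tau_a}{2\pi}\int_{-\infty}^{\infty}(\mathcal G-\mathcal G_0)\,d\Omega .
\tag{23}
$$

**Integrated gain.** *For $p<1$,*

$$
\Lambda=1+\frac{(1+r)\tau_a}{(1+r)\tau_a+(1-r)\tau_1}\;\frac{p}{1-p}.
\tag{24}
$$

*Derivation.* On the real axis $\mathcal G-\mathcal G_0={\rm Re}\,\Phi$, where

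$$
\Phi=\frac{T}{w^2}\left(\frac1Y-\frac1{Y_0}\right)=-\frac{T\,Y_m}{(wY)(wY_0)}.
\tag{25}
$$

Neither $wY$ nor $wY_0$ vanishes on $\mathbb H$. Away from the zeros of $w$ this follows from Eq. (21). At those zeros both equal $iv\neq0$, except that $wY=i(1-r)(1-p)$ at the origin.

The pole of $Y_m$ at $2\omega_m$ cancels against that of $Y$. So the only singularity of $\Phi$ in $\mathbb H$ is

$$
\Phi\simeq-\frac{iC}{\Omega},\qquad C=\frac{T\kappa}{(1-r)^2(1-p)} .
\tag{26}
$$

At large $|\Omega|$, $Y-Y_a$ is bounded and $|Y|\ge g_0$. Hence $|w|$ and $|v|$ are both at most a constant times $|wY|$. By Eq. (7), $|wY|$ is then bounded away from zero. The same holds for $|wY_0|$, so $\Phi=O(\Omega^{-2})$.

Closing the contour in $\mathbb H$ gives $\int{\rm Re}\,\Phi\,d\Omega=\pi C$. Inserting Eq. (8) yields Eq. (24). ∎

Equation (24) depends on neither $\omega_m$ nor the SRM. For Table I its prefactor is $1-6\times10^{-6}$. Thus $p=0.99$ gives $\Lambda\approx100$, and $p=0.999$ gives $\Lambda\approx1000$.

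Near threshold the added area lies in a Lorentzian of half-width $(1-p)\kappa_*/g_0$ around $\Omega=0$, where Eq. (17) applies with negligible correction.

There is no conflict with the value 200 of Ref. [11]. The filters considered there act on the two propagation directions separately, whereas Eq. (3) couples them.

## IV. Back-action and imperfections

### A. Free test masses

Any asymmetry between the sidebands creates an optical spring on the test masses, which could destabilise them. We attribute their motion $x$ to an end mirror of reduced mass $\mu$:

$$
\xi=i\beta_0(x+Lh),\qquad \mu\ddot x=\hbar\beta_0(U+U^\dagger),\qquad U=a_2-\xi/2 .
\tag{27}
$$

By Eq. (2), the part of $a_2$ proportional to $V$ is $i\sqrt Te^{i\Omega\tau_a/2}V/(2w)$. With Eq. (9), the response to $\xi$ is

$$
U=\frac12\left(F_0+\frac{T}{w^2Y}\right)\xi .
\tag{28}
$$

Here $F_0$ is the response at $V=0$. It satisfies $\bar F_0=F_0$ and drops out of the force. Using Eq. (14), the homogeneous equation of motion becomes

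$$
\mu\Omega^2(1+\varepsilon)\,x=0,\qquad
\varepsilon=\frac{\hbar\beta_0^2T\kappa}{2\mu\omega_m(\Omega^2-4\omega_m^2)(wY)(w\bar Y)} .
\tag{29}
$$

The light changes the inertia but exerts no static spring. This is the purpose of the choice $B=\kappa/(2\omega_m)$.

**Back-action criterion.** *If $p<1$ and $|\varepsilon|<1$ on the real axis, the system with free test masses has no natural frequency in $\mathbb H$ other than $\Omega=0$.*

The characteristic function is $\mathcal D\bar{\mathcal D}\,\Omega^2(1+\varepsilon)$. By Sections III C and III D, $\varepsilon$ is analytic on $\mathbb H$ and vanishes at infinity. The maximum principle gives $|\varepsilon|<1$ throughout $\mathbb H$, so $1+\varepsilon$ has no zero there. ∎

The roots at zero are those of the free mass and of the neutral mode. The Appendix proves that $|\varepsilon|<0.02$ for Table I and all $p\le0.9999$, that is, up to $\Lambda\approx10^4$.

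This result concerns stability only. As in any tuned interferometer, radiation-pressure noise grows with $\mathcal G$, and a variational readout [19] is needed to evade it.

### B. Loss and thermal noise

Let the field decay uniformly at rate $\gamma_a$ between the filter and the end mirror. This replaces $\Omega$ by $\Omega+i\gamma_a$ in all arm-side quantities. Loss between the filter and the SRM reduces $|\rho_s|$ and preserves Eq. (7).

Let the oscillators decay at rate $\gamma_m$, with damped frequency $\omega_m$, and let $\delta=\Delta-\omega_m$. Then

$$
Y_m=-\frac{i\kappa}{\Omega-\delta+i\gamma_m}+\frac{i\kappa}{\Omega-\delta-2\omega_m+i\gamma_m}.
\tag{30}
$$

**Stability with loss.** *For fixed test masses and $\gamma_a,\gamma_m>0$, every mode decays if $p\le1$ and*

$$
p\left[\delta^2+(\gamma_a-\gamma_m)^2\right]\le(1-p)^2\gamma_a\gamma_m .
\tag{31}
$$

By Eq. (20), on $\mathbb H$,

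$$
{\rm Re}\,Y\ge g_0+{\rm Re}\left[\frac{i\kappa_*}{\Omega+i\gamma_a}-\frac{i\kappa}{\Omega-\delta+i\gamma_m}\right].
\tag{32}
$$

The last term is harmonic on $\mathbb H$ and vanishes at infinity, so it suffices to check its sign on the real axis. There it is non-negative if

$$
\gamma_a[(\Omega-\delta)^2+\gamma_m^2]\ge p\gamma_m(\Omega^2+\gamma_a^2)\quad\text{for all }\Omega .
$$

The discriminant condition for this quadratic is $p\delta^2\le(\gamma_a-p\gamma_m)(\gamma_m-p\gamma_a)$, which is Eq. (31). For $p\le1$ the two factors cannot both be negative, so the quadratic has the required sign.

Hence $Y$ has no zero in $\mathbb H$. The zeros of the other factors of $\mathcal D$ have moved below the real axis. ∎

With $\delta=0$ and $\gamma_m=\gamma_a$, the condition holds all the way to threshold. We take this case, in which $\gamma_m$ could be set by cold damping.

For $\Omega<\Delta$ the mechanical bath enters Eq. (15) through creation operators. By the fluctuation-dissipation theorem its weight is $g_f=-{\rm Re}\,Y_m$; let $\bar n$ be its occupation. All other inputs are vacuum annihilation operators. Preservation of the output commutator then fixes the noise, in vacuum units:

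$$
N=1+8(\bar n+1)\,\frac{\eta_d|\theta|^2g_f}{|Y|^2}.
\tag{33}
$$

Here $\eta_d$ is the detection efficiency, which also multiplies $\mathcal G$.

Let $\epsilon_s$ be the round-trip power loss of the SRC. For $|\Omega|\ll\gamma,\,\omega_s,\,\omega_m,\,1/\tau_a$, and to leading order in transmissivities and losses,

$$
\frac N{\mathcal G}\approx\frac{\tau_a}{2\Gamma'}\left\{\Omega^2+[\gamma_a+(1-p)\Gamma]^2\right\}+4p(\bar n+1)\gamma_a\tau_a ,
\tag{34}
$$

where

$$
\Gamma=\frac{4\kappa_*}{T_s+\epsilon_s},\qquad \Gamma'=\frac{\eta_dT_s}{T_s+\epsilon_s}\,\Gamma .
$$

Integrating $\mathcal G/N$ gives

$$
\Lambda\approx\frac{\Gamma'}{\sqrt{[\gamma_a+(1-p)\Gamma]^2+8p(\bar n+1)\Gamma'\gamma_a}} .
\tag{35}
$$

Reference [11] uses 50 ppm arm loss, 0.2% SRC loss, 30% output loss and a quantum-limited filter, and reports $\Lambda\approx12$. The same values give $\gamma_a=0.94\,{\rm s^{-1}}$ and $\Gamma'=1.1\times10^4\,{\rm s^{-1}}$.

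With $\bar n=0$, Eq. (35) gives $\Lambda\approx38$ at $p=1$ and $\Lambda\approx33$ at $p=0.99$. Doubling both internal losses still leaves $\Lambda\approx25$ at $p=1$. The Lorentzian width in these examples is at most about 1% of $\gamma$ and 2% of $\omega_s$, which justifies Eq. (34).

### C. Pump imbalance

An error in the relative power or phase of the pumps gives $\zeta\ne0$. By Eq. (11), it multiplies the characteristic function of the signal and idler by $1+|\zeta|^2R$, where

$$
R=\frac{Y_m}{Y_0+Y_m}\cdot\frac{Y_m}{Y_0'-Y_m}.
\tag{36}
$$

Take the lossless model with $p<1$. Both denominators obey Eq. (21), and both have poles at the two poles of $Y_m$. So $R$ is bounded and analytic on $\mathbb H$.

No new natural frequency therefore enters $\mathbb H$ while $|\zeta|^2\sup|R|<1$. Stability survives a finite pump imbalance, and the idler noise power is of order $|\zeta|^2$.

## V. Optimal filter

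We return to lossless optics and compare the pair with other filters at the same plane.

When the noise at $\pm\Omega$ is uncorrelated, the Cauchy–Schwarz inequality bounds the homodyne signal-to-noise ratio by the mean of $\mathcal G/N$ over the two sidebands. It is therefore enough to bound $\mathcal G/N$.

Write $Y_f=-g_f+iy$ and $X_0={\rm Im}\,Y_0$. If $g_f\ge0$, the filter adds noise of weight at least $g_f$ [21], and Eq. (15) gives

$$
N|Y|^2\ge g^2+6gg_f+g_f^2+(X_0+y)^2 .
\tag{37}
$$

**One oscillator.** For $|\zeta|=1$, Eq. (12) becomes $1/Y_f=1/Y_m-1/Y_0'$. Hence $g_f=\varrho|Y_f|^2$, with $\varrho={\rm Re}(1/Y_0')$. In particular, $\varrho y^2\le g_f\le1/\varrho$.

Insert the lower bound in Eq. (37) and minimise over $y$. With $\eta=6g\varrho$,

$$
\frac{\mathcal G}{N}\le\frac{Tg}{w^2\left[g^2+X_0^2\,\eta/(1+\eta)\right]}\le\left(1+\frac1\eta\right)\mathcal G_0 .
\tag{38}
$$

This holds at every pump power and does not assume that the spring is compensated.

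With resolved sidebands and the idler away from the arm resonances, $\eta\approx3\gamma^2/(2\omega_m^2)$. For Table I, $\eta\approx5.5\times10^{-3}$. Integrating the first bound with Eq. (19) gives $\Lambda\lesssim\sqrt{1+1/\eta}\approx14$ in the signal channel.

Reference [6] also reads out the idler. At $\Omega=0$, $Y$ is infinite and both outputs carry uncorrelated vacuum noise. By Eq. (11), the idler then holds $g_f/g$ times the signal power of the main channel. Any blend of the two improves on the unpumped detector at $\Omega=0$ by at most $1+6/\eta\approx1.1\times10^3$.

The pair gives $10^4$ at $p=0.99$, with one readout, by Eq. (18). We do not bound the blended readout at other frequencies, where it can exploit entanglement between the signal and the idler.

The pair also saves power, because its threshold power is proportional to $\omega_m$. At $\omega_m/2\pi=10$ kHz the threshold is 0.75 kW and Eq. (24) is unchanged. A single oscillator at that frequency has $\eta\approx0.5$, so its signal channel gains at most a factor of about 3 at low frequencies.

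**Any phase-insensitive filter.** If $g_f\ge0$, Eq. (37) gives $N|Y|^2\ge g^2$. If $g_f<0$, the same follows from $N\ge1$ and $|Y|\ge g$. So every such filter, stable or not, obeys

$$
\frac{\mathcal G}{N}\le\frac{T}{w^2g}.
\tag{39}
$$

At threshold the pair falls short of this bound only by the factor $|Y|^2/g^2\approx1+\Omega^2/\gamma^2$.

**Any stable noiseless filter of massive oscillators.** The inertia of the oscillators makes $Y_f=O(\Omega^{-2})$. The function $1/Y-1/Y_0$ is then analytic on $\mathbb H$ and $O(\Omega^{-2})$, so its integral along the real axis vanishes:

$$
\int_{-\infty}^{\infty}w^2\,(\mathcal G-\mathcal G_0)\,d\Omega=0 .
\tag{40}
$$

This exact sum rule replaces the Mizuno limit for such filters. It shows that none of them can improve on the pair at one frequency without losing at another.

In the single-mode limit the rule reads $\Lambda\langle\Omega^2\rangle=\omega_s^2$, where the average is weighted by $\mathcal G$. With a fixed ITM and SRC length, a large $\Lambda$ is thus necessarily collected at low frequencies.

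**Table II.** Integrated gain $\Lambda$ for the optics of Table I.

| Filter | Lossless | Losses of Ref. [11] |
|---|---|---|
| One oscillator, signal channel, Eq. (38) | $\lesssim14$ | – |
| Best stable filter of Ref. [11] | $\approx18$ | $\approx12$ |
| Unstable optimum of Ref. [11] | $\approx200$ | – |
| Quadrature pair | $\approx1/(1-p)$, unbounded | $\approx38$ |

## VI. Conclusions

Two identical oscillators pumped in quadrature remove the idler and the optical spring from the stable white light cavity. With the cavity delays and counter-rotating terms kept, the system is stable exactly when $\kappa\le\kappa_*$. Its lossless output noise is vacuum, and its integrated sensitivity is given by Eq. (24). The unlimited gain of the ideal Hamiltonian therefore survives in a model with real oscillators, and needs no sideband resolution. For the nominal parameters, free test masses introduce no growing mode up to $\Lambda\approx10^4$.

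The analysis assumes degenerate oscillators at a common plane, and treats loss and test-mass back-action separately. The sufficient condition (31) is demanding near threshold: at $p=0.99$ it requires $|\delta|\lesssim0.01\gamma_a$.

Thermal noise remains the main practical obstacle, as for other optomechanical filters. For bath temperature $T_{\rm env}$ and intrinsic quality factor $Q_m$, we have $\bar n\gamma_m\approx k_BT_{\rm env}/(2\hbar Q_m)$. Reaching $\bar n\lesssim1$ in Section IV B requires $T_{\rm env}/Q_m\lesssim10^{-11}$ K. The lower pump power permitted by a low mechanical frequency should help with the associated heating.

## Appendix: Bound on the back-action

For Table I, the relevant values are

$$
\begin{gathered}
\tau_a=2.6685\times10^{-5}\,{\rm s},\qquad \tau_1=\tau_2=1.334\times10^{-7}\,{\rm s},\\
1-r=2.503\times10^{-3},\qquad 1-r_s=1.005\times10^{-2},\\
g_0=5.05\times10^{-3},\qquad \hbar\beta_0^2=3.15\times10^4\,{\rm N/m}.
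\end{gathered}
$$

For real $\Omega$,

$$
|\varepsilon|=\frac{K\kappa}{|\Omega^2-4\omega_m^2|\;|wY(\Omega)|\;|wY(-\Omega)|},\qquad
K=\frac{\hbar\beta_0^2T}{2\mu\omega_m}<1.26\times10^{-5}\,{\rm s^{-1}}.
\tag{A1}
$$

Thus $K\kappa<1.2\times10^{-3}\,{\rm s^{-2}}$. We take $p\le0.9999$ and split the axis into three regions, with frequencies in ${\rm s^{-1}}$. We use the identity

$$
v=(1-r)\cos\Omega\tau_--2\sin(\Omega\tau_a/2)\sin(\Omega\tau_1/2).
\tag{A2}
$$

**(i) $|\Omega|\le100$.** Write $wY=gw+i(\tilde v+bw)$, with $\tilde v=v-\kappa w/\Omega$. The remaining susceptance obeys $|b|<10^{-5}$, and

$$
|\tilde v|\le|wY|\sqrt{1+b^2/g^2}.
$$

Equation (A2) gives $v\ge(1-r)(1-10^{-5})$. Also $|w/\Omega|\le\tau_++r\tau_-$ gives $|\kappa w/\Omega|\le p(1-r)$. Hence $|wY|>2.2\times10^{-7}$.

Since $|\Omega^2-4\omega_m^2|>1.5\times10^{12}$, we obtain $|\varepsilon|<0.02$.

**(ii) $|\Omega|\ge100$ and $\big||\Omega|-2\omega_m\big|\ge10^4$.** Here $|Y_m+iB|<1$. Write $Y-Y_a=g+ib$.

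The linear map $(v,w)\mapsto(gw,\,v+bw)$ has determinant of modulus $g$ and norm at most $\sqrt{1+g^2+b^2}\le2\sqrt{1+|Y_s|^2}$. In addition,

$$
\frac{g}{\sqrt{1+|Y_s|^2}}=\frac{1-r_s^2}{|1+\rho_s|\sqrt{2+2r_s^2}}\ge\frac{1-r_s}{2}.
$$

With Eq. (7), this gives $|wY|\ge(1-r)(1-r_s)/4>6.2\times10^{-6}$.

Since $|\Omega^2-4\omega_m^2|>1.2\times10^{10}$, we obtain $|\varepsilon|<3\times10^{-3}$.

**(iii) $\big||\Omega|-2\omega_m\big|\le10^4$.** As $|\varepsilon|$ is even, take $\Omega>0$. Both $\Omega\tau_\pm$ lie in $5\pi+[0.8,1.3]$, so $|w|>1.4$. Equation (A2) gives $|v|<0.18$, and $|Y_s|<0.1$.

Therefore $Y_1=Y-i\kappa/(\Omega-2\omega_m)$ has $|Y_1|<1$ and ${\rm Re}\,Y_1=g$. It follows that

$$
|(\Omega-2\omega_m)Y|=|(\Omega-2\omega_m)Y_1+i\kappa|\ge\frac{\kappa g}{|Y_1|}\ge\kappa g_0 .
$$

With $|Y(-\Omega)|\ge g_0$, we obtain

$$
|\varepsilon|\le\frac{K}{(\Omega+2\omega_m)\,w^2g_0^2}<2\times10^{-7}.
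$$

The three regions together give $|\varepsilon|<0.02$ on the whole real axis.
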